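\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}
\newtheorem*{Notation}{Additional notation}

\newcommand{\R}{\mathbb R}
\newcommand{\ls}{\preccurlyeq}
\newcommand{\gs}{\succcurlyeq}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\essinf}{essinf}
\DeclareMathOperator{\esssup}{esssup}

\title{An elementary proof of the local quantization estimates\\
for absolutely continuous probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graf, Luschgy and Pag\`es proved that, for a density locally bounded above and below, the Voronoi cells of an $n$-optimal $L^r$-codebook which meet a fixed compact set in the interior of the support have probability of order $n^{-1}$ and inertia of order $n^{-(1+r/d)}$. We give a short, self-contained proof in which optimality is tested only by moving one point. It needs neither Zador's theorem nor the empirical measure theorem, and it treats all $r>0$ at once. The three theorems of those authors follow from the same inequalities, with the same or a better dependence on the density.
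\end{abstract}

\noindent\textit{Keywords.} Vector quantization, probability and inertia of Voronoi cells, exchange inequality.

\section{Introduction}\label{intro}

Quantization is the approximation of a probability distribution by finitely many points. It arose in signal processing and is also used in numerical integration; the standard mathematical reference is Graf and Luschgy \cite{GL}.

Let $\|\cdot\|$ be any norm on $\R^d$ and let $r\in(0,\infty)$. Throughout, $P$ is a probability with density $h$ with respect to the Lebesgue measure $\lambda^d$, and $\int\|x\|^{r+\delta}\,dP(x)<\infty$ for some $\delta>0$. With $d(x,\alpha)=\min_{a\in\alpha}\|x-a\|$, the $n$th quantization error $e_{n,r}$ is given by
\begin{equation}\label{error}
e_{n,r}^r=\inf\biggl\{\int d(x,\alpha)^r\,dP(x)\Bigm|\alpha\subset\R^d,\ 1\le\card(\alpha)\le n\biggr\}.
\end{equation}
The infimum is attained (\cite{GL}, Theorem 4.12), and for each $n$ we fix a minimizer $\alpha_n$, called an $n$-optimal codebook. The closed and the open Voronoi cell of $a\in\alpha_n$ are
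\[
W_a=\{x\mid \|x-a\|=d(x,\alpha_n)\},\qquad
W_a^0=\{x\mid \|x-a\|<d(x,\alpha_n\setminus\{a\})\}.
\]
Every Voronoi partition $(V_{n,a})_{a\in\alpha_n}$ satisfies $W_a^0\subset V_{n,a}\subset W_a$. The inertia, or local quantization error, of a Borel set $A$ is $I(A)=\int_A d(x,\alpha_n)^r\,dP(x)$.

Gersho's conjecture \cite{Gersho} predicts that $I(V_{n,a})$ is asymptotic to $e_{n,r}^r/n$. Graf, Luschgy and Pag\`es \cite{GLP} established this up to constant factors. Their main result states that
\begin{equation}\label{weak}
P(V_{n,a})\quad\mbox{is of order}\quad n^{-1},\qquad
I(V_{n,a})\quad\mbox{is of order}\quad n^{-(1+r/d)}
\end{equation}
for the cells meeting a compact set $K$ in the interior of $\supp(P)$, with constants that depend on $K$ only through the bounds of $h$ near $K$ (\cite{GLP}, Theorem 5.1). They improve this dependence under a condition on the tail of $h$ (\cite{GLP}, Theorem 4.1), and they cover all cells when the support is compact, connected and ``peakless'' (\cite{GLP}, Theorem 3.1).

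Their proof compares codebooks of different sizes and rests on the order of $e_{n,r}^r-e_{n+1,r}^r$. The upper bound for this difference is taken from \cite{Mismatch} and uses Zador's theorem and the empirical measure theorem. The lower bound uses differentiation of measures, Egorov's theorem and Zador's theorem again. A convergence result from \cite{DGLP} localizes the cells. Each of the three theorems then has its own geometric argument, divided into the cases $r\ge1$ and $r<1$.

In this paper we prove all three theorems without these tools, and without any outside result on quantization beyond the existence of $\alpha_n$. We work with a single codebook and with the least cost $\gamma_n$ of deleting one of its points. There are two ingredients, whose constants depend only on $r$ and the normed space:
\begin{itemize}
\item A \emph{shell inequality}: for every $a\in\alpha_n$ and $t>0$,
\begin{equation}\label{introshell}
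P\bigl(\{x\in W_a\mid t\le\|x-a\|<2t\}\bigr)\le C\gamma_n t^{-r}.
\end{equation}
\item A \emph{mass--separation inequality}, deduced from it: for every $a\in\alpha_n$,
\begin{equation}\label{introsep}
\gamma_n\le C\,d(a,\alpha_n\setminus\{a\})^r\,P(W_a^0).
\end{equation}
\end{itemize}
Neither inequality involves the diameter of the cell or the total error, and this is the source of the simplification. Averaged over the cells, they show that $\gamma_n$ has order $n^{-(1+r/d)}$. Applied to one cell, they then give
\begin{equation}\label{intromass}
\frac cn\bigl(\essinf h_{|W_a^0}\bigr)^{r/(r+d)}\le P(V_{n,a})\le
\frac Cn\bigl(\esssup h_{|W_a}\bigr)^{r/(r+d)},
\end{equation}
where $c,C>0$ now also depend on $P$. This is estimate (1.6) of \cite{GLP}, here for every $n\ge2$ and every cell, with no condition on the shape of the tail.

Several of the steps have precedents. The estimates for inserting and for deleting a point are variants of the micro--macro inequalities of \cite{Mismatch,GLP}. For the uniform distribution on a cube and $r=2$, Choksi and Lu \cite{CL} move a single point of an optimal codebook and find a cheap point to delete by packing disjoint balls. Auxiliary weights are combined with micro--macro inequalities by El Nmeir, Luschgy and Pag\`es \cite{ELP}. In the compact case, the covering radius was estimated by Graf and Luschgy \cite{GLrates}, and both covering radius and separation by Gruber \cite{Gruber}. Zhu \cite{Zhu} proved the inertia estimate for Ahlfors--David measures, whose support is compact but need not be connected; his Lemma 2.3 also combines insertion with a covering by balls. What we add is the use of (\ref{introshell}) on all scales at once, and the resulting inequality (\ref{introsep}).

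The paper is arranged as follows. Section \ref{sec2} contains the two inequalities and the order of $\gamma_n$. Section \ref{sec3} gives the estimates valid for every cell. Section \ref{sec4} deduces the main result (Theorem \ref{main}), which contains Theorems 4.1 and 5.1 of \cite{GLP}. Section \ref{sec5} treats compact supports and recovers Theorem 3.1 of \cite{GLP}.

\begin{Notation}
$B(x,t)$ is the open ball with center $x$ and radius $t$, and $K_\varepsilon=\{x\mid d(x,K)\le\varepsilon\}$. We put $\theta=r/(r+d)$ and $\log^+=\max(\log,0)$. We write $A\ls B$, or $B\gs A$, if $A\le CB$ for a finite constant $C$ depending only on $P$, $r$, $\delta$ and the normed space. In particular, $C$ never depends on $n$, $\alpha_n$, $a$, $K$ or $\varepsilon$. We write $A\approx B$ if $A\ls B\ls A$.
\end{Notation}

\section{Basic inequalities for an optimal codebook}\label{sec2}

From now on $n\ge2$. The set $\alpha_n$ has exactly $n$ points, since adding a point of $\supp(P)\setminus\alpha_n$ strictly lowers the error. For $a\in\alpha_n$, let $\rho_a=d(a,\alpha_n\setminus\{a\})$. The open cells are pairwise disjoint, and the triangle inequality gives
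\begin{equation}\label{ball}
B(a,\rho_a/2)\subset W_a^0.
\end{equation}
We define the \emph{deletion cost}
\begin{equation}\label{gamma}
\gamma_n=\min_{a\in\alpha_n}\int\bigl(d(x,\alpha_n\setminus\{a\})^r-d(x,\alpha_n)^r\bigr)\,dP(x)<\infty
\end{equation}
and the \emph{shells} $S_a(t)=\{x\in W_a\mid t\le\|x-a\|<2t\}$, $t>0$.

\subsection{Exchange inequalities}

\begin{Pro}[Moving one point]\label{exchange}
For all $x\in\R^d$, $a\in\alpha_n$ and $t>0$,
\begin{align}
d(x,\alpha_n)^r\,P\bigl(B(x,d(x,\alpha_n)/3)\bigr)&\ls\gamma_n,\label{hole}\\
P(S_a(t))&\le c_1\gamma_nt^{-r},\label{shell}\\
P(W_a\setminus B(a,t))&\ls\gamma_nt^{-r},\label{tail}
\end{align}
where $c_1$ depends only on $r$ and the normed space.
\end{Pro}

\begin{proof}
Remove from $\alpha_n$ a point attaining the minimum in (\ref{gamma}). The remaining set $\beta$ satisfies $\int d(\cdot,\beta)^r\,dP=e_{n,r}^r+\gamma_n$. Now add any $y\in\R^d$ to $\beta$. This increases the distance function nowhere, and on $B(y,t/2)\cap\{d(\cdot,\alpha_n)\ge t\}$ it lowers it from at least $t$ to less than $t/2$. Since $\card(\beta\cup\{y\})\le n$, the integral cannot fall below $e_{n,r}^r$. Hence
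\begin{equation}\label{swap}
(1-2^{-r})\,t^r\,P\bigl(B(y,t/2)\cap\{d(\cdot,\alpha_n)\ge t\}\bigr)\le\gamma_n.
\end{equation}

For (\ref{hole}) we may assume $x\notin\alpha_n$. Take $y=x$ and $t=\frac23d(x,\alpha_n)$, and note that $d(\cdot,\alpha_n)\ge t$ on all of $B(x,t/2)$.

For (\ref{shell}), let $N$ balls of radius $1/2$ cover $B(0,2)$. Then $N$ balls of radius $t/2$ cover $S_a(t)$, and $d(\cdot,\alpha_n)\ge t$ on $S_a(t)$. So (\ref{swap}) gives (\ref{shell}) with $c_1=N/(1-2^{-r})$. Summing over the shells $S_a(2^kt)$, $k\ge0$, gives (\ref{tail}).
\end{proof}

\begin{Pro}[Mass--separation inequality]\label{masssep}
For every $a\in\alpha_n$,
\begin{equation}\label{sep}
\gamma_n\ls\rho_a^r\,P(W_a^0).
\end{equation}
\end{Pro}

\begin{proof}
Deleting $a$ changes the distance function only on $W_a^0$, and the new distance is at most $\|x-a\|+\rho_a$. Thus
\[
\gamma_n\le\int_{W_a^0}\varphi\,dP,\qquad\mbox{where }\varphi(x)=(\|x-a\|+\rho_a)^r-\|x-a\|^r.
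\]
Let $t\ge\rho_a$ and $x\in S_a(t)$. By the mean value theorem, $\varphi(x)=r\rho_a\xi^r/\xi$ for some $\xi\in[t,3t]$, so that $\varphi(x)\le r\rho_a(3t)^r/t$. By (\ref{shell}),
\[
\int_{S_a(t)}\varphi\,dP\le r3^rc_1\,\gamma_n\,\frac{\rho_a}{t}.
\]
Put $T=\max(1,4r3^rc_1)$ and sum over $t=2^kT\rho_a$, $k\ge0$. This shows that the part of $W_a^0$ outside $B(a,T\rho_a)$ contributes at most $\gamma_n/2$ to the integral. Inside this ball $\varphi\le(T+1)^r\rho_a^r$. Therefore $\gamma_n/2\le(T+1)^r\rho_a^rP(W_a^0)$.
\end{proof}

\subsection{The order of the deletion cost}

\begin{Pro}\label{order}
We have $\gamma_n\approx n^{-(1+r/d)}$ and $e_{n,r}^r\approx n^{-r/d}$.
\end{Pro}

\begin{proof}
\emph{Lower bounds.} By absolute continuity, there is an $\eta>0$ such that $\lambda^d(A)\le\eta$ implies $P(A)\le1/2$. Define $t\approx n^{-1/d}$ by $n\lambda^d(B(0,t))=\eta$. Then, using (\ref{tail}),
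\[
\frac12\le P\bigl(\{d(\cdot,\alpha_n)\ge t\}\bigr)\le\sum_{a\in\alpha_n}P(W_a\setminus B(a,t))\ls n\gamma_nt^{-r}.
\]
So $\gamma_n\gs n^{-(1+r/d)}$. The first inequality also gives $e_{n,r}^r\ge t^r/2\gs n^{-r/d}$.

\emph{Upper bounds.} Let $a_0$ be a point of $\alpha_n$ of least norm. We have $\|a_0\|\le\|x\|+d(x,\alpha_n)$ for all $x$, and $e_{n,r}^r\le\int\|x\|^r\,dP$. Taking $r$th powers and integrating yields
\begin{equation}\label{a0}
\|a_0\|\ls1.
\end{equation}
Let $w(x)=1+\|x\|$ and $q=d(r+\delta)/r>d$, and consider $a\in\alpha_n\setminus\{a_0\}$. Since $\rho_a\le\|a-a_0\|\le2\|a\|$, we have $w\le2w(a)$ on the ball in (\ref{ball}). For $x\in W_a^0$, we have $\|a\|\le\|x\|+\|x-a_0\|$, so $w(a)\ls w(x)$ by (\ref{a0}). These two facts give
\[
u_a:=\rho_a^d\,w(a)^{-q}\ls\int_{W_a^0}w^{-q}\,d\lambda^d,\qquad
v_a:=w(a)^{r+\delta}P(W_a^0)\ls\int_{W_a^0}w^{r+\delta}\,dP.
\]
Both integrals are finite when taken over $\R^d$, and the open cells are disjoint. Hence one of these $n-1$ points satisfies $u_a+v_a\ls1/n$. For this point, (\ref{sep}) gives
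\[
\gamma_n\ls\rho_a^rP(W_a^0)=u_a^{r/d}v_a\ls n^{-(1+r/d)}.
\]

Finally, $e_{k-1,r}^r-e_{k,r}^r\le\gamma_k$ by (\ref{gamma}). Also $e_{k,r}\to0$, by dominated convergence with the first $k$ terms of a dense sequence as codebook. Thus $e_{n,r}^r\le\sum_{k>n}\gamma_k\ls n^{-r/d}$.
\end{proof}

In particular $\gamma_n>0$, so every open cell has positive probability by (\ref{sep}).

\section{Local quantization bounds for arbitrary cells}\label{sec3}

No further assumption on $P$ is made in this section. For $a\in\alpha_n$, set
\[
m_a=\essinf h_{|W_a^0},\qquad M_a=\esssup h_{|W_a}\in(0,\infty],\qquad
\overline s_{n,a}=\sup_{x\in W_a}\|x-a\|\in(0,\infty].
\]
The two halves of the following theorem are proved in the two subsections below.

\begin{Thm}\label{cells}
For every $n\ge2$ and every $a\in\alpha_n$,
\begin{equation}\label{mass}
\frac{m_a^\theta}{n}\ls P(W_a^0)\le P(W_a)\ls\frac{M_a^\theta}{n}.
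\end{equation}
If $M_a<\infty$ and $\tau_a=M_a^{-1/(r+d)}n^{-1/d}$, then $\rho_a\gs\tau_a$ and
\begin{equation}\label{inertia}
\frac{m_a}{M_a}\,n^{-(1+r/d)}\ls I(W_a^0)\le I(W_a)\ls
\Bigl(1+\log^+\frac{\overline s_{n,a}}{\tau_a}\Bigr)n^{-(1+r/d)}.
\end{equation}
\end{Thm}

\subsection{Upper bounds}

We may assume $M_a<\infty$. By Proposition \ref{order}, $M_a\tau_a^{r+d}=n^{-(1+r/d)}\approx\gamma_n$. Split the cell at distance $\tau_a$ from $a$. By (\ref{tail}),
\[
P(W_a)\ls M_a\tau_a^d+\gamma_n\tau_a^{-r}\approx M_a\tau_a^d=M_a^\theta/n.
\]
The inner part has inertia $I(W_a\cap B(a,\tau_a))\ls M_a\tau_a^{r+d}\approx\gamma_n$. The outer part is the union of the shells $S_a(2^k\tau_a)$ with $k\ge0$ and $2^k\tau_a\le\overline s_{n,a}$. Each has inertia at most $2^rc_1\gamma_n$ by (\ref{shell}). Counting these shells gives the upper bound in (\ref{inertia}).

\subsection{Lower bounds}

By (\ref{ball}) and (\ref{sep}), we have both $P(W_a^0)\gs m_a\rho_a^d$ and $P(W_a^0)\gs\gamma_n\rho_a^{-r}$. Since $d\theta=r(1-\theta)$, a weighted geometric mean eliminates $\rho_a$:
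\[
P(W_a^0)\gs(m_a\rho_a^d)^\theta(\gamma_n\rho_a^{-r})^{1-\theta}=m_a^\theta\gamma_n^{1-\theta}\approx m_a^\theta/n.
\]
If $M_a<\infty$, then (\ref{sep}) and the upper bound in (\ref{mass}) give $\rho_a^r\gs n\gamma_nM_a^{-\theta}\approx\tau_a^r$. Using (\ref{ball}) again,
\[
I(W_a^0)\ge m_a\int_{B(a,\rho_a/2)}\|x-a\|^r\,d\lambda^d(x)\gs m_a\tau_a^{r+d}=\frac{m_a}{M_a}\,n^{-(1+r/d)}.
\]
This completes the proof of Theorem \ref{cells}.\qed

\section{The local quantization rate in the interior of the support}\label{sec4}

For a nonempty compact set $K$, let $\alpha_n(K)=\{a\in\alpha_n\mid W_a\cap K\ne\varnothing\}$. It remains to control the radii of these cells. As in \cite{GLP}, Lemma 4.1, we use that $W_a$ is star shaped about $a$. Indeed, if $x\in W_a$ and $y$ lies on the segment $[a,x]$, then $\|y-b\|\ge\|x-a\|-\|x-y\|=\|y-a\|$ for all $b\in\alpha_n$.

\begin{Lem}\label{shrink}
If $K$ is a compact subset of the interior of $\supp(P)$, then $\max_{a\in\alpha_n(K)}\overline s_{n,a}\to0$ as $n\to\infty$.
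\end{Lem}

\begin{proof}
Let $\varepsilon>0$ be so small that $K_{2\varepsilon}\subset\supp(P)$. On this compact set the function $x\mapsto P(B(x,\varepsilon/3))$ is positive and, by Fatou's lemma, lower semicontinuous. So it is bounded away from $0$ there. Since $\gamma_n\to0$, (\ref{hole}) forces $d(\cdot,\alpha_n)<\varepsilon$ on $K_{2\varepsilon}$ for all large $n$.

For such $n$ and $a\in\alpha_n(K)$, we have $d(a,K)<\varepsilon$. The sphere $\{x\mid\|x-a\|=\varepsilon\}$ therefore lies in $K_{2\varepsilon}$, and so it misses $W_a$. As $W_a$ is star shaped, $W_a\subset B(a,\varepsilon)$.
\end{proof}

\begin{Thm}\label{main}
Let $P=h\lambda^d$ be a probability with $\int\|x\|^{r+\delta}\,dP(x)<\infty$ for some $\delta>0$. Let $K$ be a compact subset of the interior of $\supp(P)$, let $\varepsilon>0$, and set
\[
m=\essinf h_{|K_\varepsilon},\qquad M=\esssup h_{|K_\varepsilon}.
\]
Then there is an $n_{K,\varepsilon}$ such that, for all $n\ge n_{K,\varepsilon}$ and $a\in\alpha_n(K)$,
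\begin{equation}\label{mainmass}
\frac{m^{r/(r+d)}}{n}\ls P(W_a^0)\le P(W_a)\ls\frac{M^{r/(r+d)}}{n}
\end{equation}
and, if $m>0$ and $M<\infty$,
\begin{equation}\label{maininertia}
\frac mM\,n^{-(1+r/d)}\ls I(W_a^0)\le I(W_a)\ls\Bigl(1+\log\frac Mm\Bigr)n^{-(1+r/d)}.
\end{equation}
The implied constants do not depend on $K$ or $\varepsilon$. In (\ref{maininertia}), $n^{-(1+r/d)}$ may be replaced by $e_{n,r}^r/n$.
\end{Thm}

\begin{proof}
By Lemma \ref{shrink}, for large $n$ every $a\in\alpha_n(K)$ has $\overline s_{n,a}\le\varepsilon/3$, so that $W_a\subset K_{2\varepsilon/3}$. Thus $m\le m_a$ and $M_a\le M$, and Theorem \ref{cells} gives (\ref{mainmass}) and the lower bound in (\ref{maininertia}).

For $x\in W_a$, the ball $B(x,\|x-a\|/3)$ lies in $K_\varepsilon$, so (\ref{hole}) yields
\[
m\|x-a\|^{r+d}\ls\gamma_n\approx M_a\tau_a^{r+d}\le M\tau_a^{r+d}.
\]
Hence $\overline s_{n,a}/\tau_a\ls(M/m)^{1/(r+d)}$, and (\ref{inertia}) gives the upper bound in (\ref{maininertia}). The last assertion follows from Proposition \ref{order}.
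\end{proof}

\begin{Remark}
Theorems 4.1 and 5.1 of \cite{GLP} bound the upper and lower limits, as $n\to\infty$, of the quantities in the table below, the extrema being taken over $a\in\alpha_n(K)$. With $\kappa=m/M\le1$, and up to constants independent of $K$, the bounds are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
&\mbox{\cite{GLP}, Theorem 5.1}&\mbox{\cite{GLP}, Theorem 4.1}&\mbox{(\ref{mainmass}), (\ref{maininertia})}\\ \hline
n\max P(W_a)&\kappa^{-d/(r+d)}M^\theta&M^\theta&M^\theta\\
n\min P(W_a^0)&\kappa^{d/\min(1,r)}m^\theta&m^\theta&m^\theta\\
n^{1+r/d}\max I(W_a)&1/\kappa&1+\log(1/\kappa)&1+\log(1/\kappa)\\
n^{1+r/d}\min I(W_a^0)&\kappa^{(r+d)/\min(1,r)}&\kappa^{\max(1,r)}&\kappa
\end{array}
\]
In each row the last entry is at least as strong as the other two. It holds for every $\varepsilon>0$, so one may optimize over $\varepsilon$ after passing to the limit in $n$. (If $m=0$ or $M=\infty$, the inertia bounds are void in all three columns.) Section 4 of \cite{GLP} assumes $h$ bounded away from $0$ on compact sets, so there $\supp(P)=\R^d$ and every compact $K$ is admissible. Both theorems therefore follow from Theorem \ref{main}. The tail condition of \cite{GLP}, and the sharpened micro--macro inequality derived from it, are not needed.
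\end{Remark}

\begin{Cor}\label{cont}
Suppose that $h$ is continuous and positive in the interior of $\supp(P)$, as for a nonsingular normal distribution. For every compact subset $K$ of this interior there is an $n_K$ such that, for $n\ge n_K$ and $a\in\alpha_n(K)$,
\[
P(V_{n,a})\approx\frac{h(a)^{r/(r+d)}}{n},\qquad I(V_{n,a})\approx\frac{e_{n,r}^r}{n},
\]
with constants independent of $K$.
\end{Cor}

\begin{proof}
Write $K$ as a finite union of compact sets so small that, for some $\varepsilon>0$, each has $0<m\le M\le2m$. Apply Theorem \ref{main} to each of them. By Lemma \ref{shrink}, $h(a)\in[m,M]$ for large $n$.
\end{proof}

\section{The uniform rate for distributions with peakless compact support}\label{sec5}

The same inequalities also reach the cells at the boundary of the support. Define the inradius of a cell and its circumradius within the support by
\[
\underline s_{n,a}=\sup\{s>0\mid B(a,s)\subset W_a\},\qquad
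s^*_{n,a}=\sup\{\|x-a\|\mid x\in W_a\cap\supp(P)\}.
\]

\begin{Thm}\label{compact}
Suppose that $h$ is essentially bounded, that $\supp(P)$ is compact, and that there are $c,s_0>0$ with
\begin{equation}\label{peakless}
P(B(x,s))\ge c\,\lambda^d(B(x,s))\qquad\mbox{for all }x\in\supp(P)\mbox{ and }s\in(0,s_0).
\end{equation}
Then, for all $n\ge2$ and $a\in\alpha_n$,
\[
P(W_a^0)\approx P(W_a)\approx\frac1n,\qquad
I(W_a^0)\approx I(W_a)\approx\frac{e_{n,r}^r}{n},\qquad
\underline s_{n,a}\gs n^{-1/d},\qquad s^*_{n,a}\ls n^{-1/d}.
\]
If $\supp(P)$ is connected, then also $\underline s_{n,a}\le s^*_{n,a}$, so both radii have order $n^{-1/d}$.
\end{Thm}

\begin{proof}
After decreasing $c$, (\ref{peakless}) holds on any prescribed bounded range of radii. By (\ref{a0}), $d(\cdot,\alpha_n)\ls1$ on $\supp(P)$. So (\ref{hole}) gives $d(\cdot,\alpha_n)^{r+d}\ls\gamma_n$ there, that is, $s^*_{n,a}\le R:=c_2n^{-1/d}$ for a constant $c_2$. Theorem \ref{cells} gives $P(W_a)\ls1/n$ and $\underline s_{n,a}\ge\rho_a/2\gs n^{-1/d}$. Moreover, $I(W_a)\le R^rP(W_a)\ls n^{-(1+r/d)}$.

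Next we show that $P(W_a^0)\gs1/n$. If $\rho_a\le4R$, this follows from (\ref{sep}). If $\rho_a>4R$, pick $z\in W_a^0\cap\supp(P)$. Then $B(z,R)\subset B(a,2R)\subset W_a^0$, and the claim follows from (\ref{peakless}).

Now we argue as in \cite{GLP}, Proposition 3.4. Since $h$ is bounded, there is a constant $c_3>0$ such that $t=c_3n^{-1/d}$ satisfies $P(B(a,t))\le\frac12P(W_a^0)$. Hence $I(W_a^0)\ge\frac12t^rP(W_a^0)\gs n^{-(1+r/d)}$. By Proposition \ref{order}, $n^{-(1+r/d)}\approx e_{n,r}^r/n$.

Finally, let $\supp(P)$ be connected. It meets every open cell, so it contains a boundary point $z$ of $W_a^0$. Then $z\in W_a\cap W_b$ for some $b\ne a$, whence $\|a-b\|\le2\|z-a\|\le2s^*_{n,a}$. The points of $[a,b]$ beyond the midpoint are not in $W_a$, so $\underline s_{n,a}\le\|a-b\|/2\le s^*_{n,a}$.
\end{proof}

\end{document}
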